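# A short proof of Sehnem's covariance algebra theorem via essential right ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sehnem associated a covariance algebra to every product system over a submonoid of a group. She proved that it contains the coefficient algebra, that faithfulness on the coefficient algebra implies faithfulness on the fixed-point algebra, and that it does not depend on the group. We deduce all three statements from one maximality principle, which involves no group and concerns essential right ideals in the semigroup of homogeneous vectors. The method also gives a group-free description of strong covariance and extends the construction to all left cancellative monoids.

## 1. Introduction

### 1.1 The theorem

Let $P$ be a left cancellative monoid with unit $e$, and let $A$ be a C\*-algebra. A *product system* $\mathcal E$ is a family $(\mathcal E_p)_{p\in P}$ of correspondences over $A$, with nondegenerate left actions $\varphi_p$ and with $\mathcal E_e=A$. It carries an associative multiplication that extends the actions of $A$ and induces isomorphisms $\mathcal E_p\otimes_A\mathcal E_q\cong\mathcal E_{pq}$.

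A *representation* of $\mathcal E$ in a C\*-algebra consists of linear maps $\psi_p$ on the $\mathcal E_p$ such that $\psi_e$ is a \*-homomorphism and
$$\psi_p(\xi)\psi_q(\eta)=\psi_{pq}(\xi\eta),\qquad \psi_p(\xi)^*\psi_p(\xi')=\psi_e(\langle\xi,\xi'\rangle).$$
If $\psi_e$ is injective, then every $\psi_p$ is isometric.

Let $\mathcal T$ be the C\*-algebra generated by the universal representation $t$ [4]. We identify representations of $\mathcal E$ with \*-homomorphisms defined on $\mathcal T$. The *Fock representation* $\lambda$ of $\mathcal T$ on $\mathcal F=\bigoplus_p\mathcal E_p$ is given by $\lambda(t_q(\eta))\xi=\eta\xi$. A *letter* is an element $t_q(\eta)$ or $t_q(\eta)^*$, and a *word* is a finite product of letters. The words span a dense subspace of $\mathcal T$. Ideals of C\*-algebras are closed and two-sided, and $\langle S\rangle$ is the ideal generated by a set $S$.

Suppose that $P$ is contained in a group $G$. Give the letters $t_q(\eta)$ and $t_q(\eta)^*$ the degrees $q$ and $q^{-1}$, and give a word the product of the degrees of its letters. With $\mathcal E_g=0$ for $g\notin P$, we have
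$$\lambda(w)\mathcal E_p\subseteq\mathcal E_{hp}\qquad\text{for every word $w$ of degree $h$.}\tag{1}$$
Let $\mathcal T_G$ be the closed span of the words of degree $e$. This C\*-algebra is the fixed-point algebra of the gauge coaction (Lemma 4 below, with $L=0$).

For finite $F\subseteq G$ and $p\in P$, put
$$I_{p,F}=\bigcap\{\ker\varphi_s:\ s\in P,\text{ and some } g\in F \text{ has } p\notin gP,\ ps\in gP\},$$
the empty intersection being $A$. This is the ideal $I_{p^{-1}(p\vee F)}$ of [14]. Put
$$\mathcal E_F=\bigoplus_{p\in P}\mathcal E_pI_{p,F},\qquad J_G=\Big\{b\in\mathcal T_G:\ \lim_F\big\|\lambda(b)|_{\mathcal E_F}\big\|=0\Big\}.$$
A representation is *strongly covariant with respect to $G$* if it vanishes on $J_G$. This is [14, Definition 3.2]. (There, a letter of degree $h$ acts on $\bigoplus_{g}\mathcal E_{gF}$ by the Fock formula, sending summand $g$ to summand $hg$. The element $b$ is then compressed to summand $e$, which gives $\lambda(b)|_{\mathcal E_F}$.)

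**Theorem A** (Sehnem [14, Theorem 3.10]). *Suppose that $P$ embeds in a group. There are a C\*-algebra $A\times_{\mathcal E}P$ and a representation $j$ of $\mathcal E$ in it with the following properties.*

- **(C1)** *The range of $j$ generates $A\times_{\mathcal E}P$, and $j$ is strongly covariant with respect to every group containing $P$.*
- **(C2)** *If $\psi$ is strongly covariant with respect to some group containing $P$, there is a unique \*-homomorphism $\hat\psi$ on $A\times_{\mathcal E}P$ with $\hat\psi\circ j_p=\psi_p$ for all $p$.*
- **(C3)** *The map $j_e$ is injective. Every group $G\supseteq P$ has a full coaction $\delta$ on $A\times_{\mathcal E}P$ with $\delta(j_p(\xi))=j_p(\xi)\otimes u_p$. A \*-homomorphism on $A\times_{\mathcal E}P$ is faithful on the fixed-point algebra of $\delta$ if and only if it is faithful on $j_e(A)$.*

*The pair $(A\times_{\mathcal E}P,j)$ is unique up to canonical isomorphism.*

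### 1.2 Previous work

For $P=\mathbb N$, the algebra is Katsura's Cuntz–Pimsner algebra (see [11]). Sims and Yeend [16] and Carlsen, Larsen, Sims and Vittadello [1] treated compactly aligned systems over quasi-lattice orders, under additional hypotheses. Sehnem proved the general theorem, using also ideas of Exel [3].

Kakariadis [7] adapted her arguments to a wider class of product systems. The reduced version of the algebra was identified as a co-universal object and as a C\*-envelope in [2, 7, 15], building on Theorem A. Recent papers [9, 13] quote the construction from [14]. The only proofs of the full theorem that I know are the original one and its adaptation in [7].

### 1.3 What is new

The main contribution is a simpler proof of Theorem A. We first set to zero every word that vanishes on Fock space. In the resulting algebra, each word multiplies an essential right ideal of homogeneous vectors back into the homogeneous vectors. This fact need only be checked for one letter at a time, and it implies that strong covariance is the largest set of relations of a certain kind.

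The four main steps of [14] are replaced as follows.

| Step in [14] | Replacement |
|---|---|
| The graded structure of $\langle J_G\rangle$ (Lemmas 3.3 and 3.4) | It is not needed. The relations lie in the kernel of a seminorm, and that kernel is already an ideal. |
| Faithfulness of $A$ on $\mathcal E_F$, by a descending induction (Proposition 3.5) | A finite intersection of essential right ideals is essential. |
| Faithfulness on the fixed-point algebra, by a case analysis with the constructible ideal of each word (Lemma 3.6) | A one-letter computation and one norm inequality. |
| Independence of $G$, by comparison with the universal group of $P$ (Lemma 3.9) | A largest element is unique. |

The proof occupies Sections 2–4. It uses only basic facts about C\*-algebras and Hilbert modules, and no result of [14]. Section 5 gives two by-products that I have not seen in the literature: a covariance algebra over every left cancellative monoid, and a description of strong covariance by annihilators of essential right ideals.

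**Borrowed ideas.** The modules $\mathcal E_F$ and their behaviour under translation are Sehnem's. Testing an element of the fixed-point algebra against homogeneous vectors comes from [1, 14]. Maximality characterisations of these algebras appear in [11, 1, 7, 15], as consequences of the construction. Here maximality drives the construction. Killing the words that vanish on Fock space is analogous to Li's relation $e_\emptyset=0$ [12] and to conditions in [8, 15]. That the fixed-point algebra of $\lambda(\mathcal T)$ does not depend on $G$ is noted in [10, Section 2]. The ideal $N$ below is a normed analogue of Johnson's singular ideal of a ring [6]; see [5] for semigroups with zero.

## 2. A maximality principle

In this section $P$ is any left cancellative monoid.

Let $X=\bigcup_p\mathcal E_p\subseteq\mathcal F$ be the set of homogeneous vectors. It is a multiplicative semigroup with zero. A *right ideal* of $X$ is a subset $R$ with $0\in R$ and $RX\subseteq R$; no linearity is required. A right ideal is *essential* if it contains a nonzero element of every nonzero right ideal. Applying this definition twice shows that the intersection of two essential right ideals is essential.

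Let $Z$ be the ideal of $\mathcal T$ generated by the words $w$ with $\lambda(w)=0$, and let
$$\pi\colon\mathcal T\to\mathcal B:=\mathcal T/Z$$
be the quotient map. The images of letters and words are again called letters and words. The Fock representation descends to $\mathcal B$, and we still write $\lambda$ for it. By construction,
$$\text{a word } w\in\mathcal B \text{ with } \lambda(w)=0 \text{ is zero.}\tag{2}$$

A vector $\xi\in X$ is determined by the products $\xi a$ for $a\in A$, and hence by its Fock operator. We may therefore regard $X$ as a subsemigroup of $\mathcal B$. Each $\mathcal E_p$ is then embedded linearly and isometrically. From now on, $b\xi$ denotes a product in $\mathcal B$, while $\lambda(b)\xi$ denotes a vector in $\mathcal F$. We have
$$\mathcal E_q^*\,\mathcal E_{qr}\subseteq\mathcal E_r\qquad(q,r\in P),\tag{3}$$
$$b\xi\in X\ \Longrightarrow\ b\xi=\lambda(b)\xi\qquad(b\in\mathcal B,\ \xi\in X).\tag{4}$$
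For (3), use $\eta^*(\eta'\zeta)=\langle\eta,\eta'\rangle\zeta$ and the density of the span of $\mathcal E_q\mathcal E_r$ in $\mathcal E_{qr}$. For (4), note that $(b\xi)a=\lambda(b\xi)a=\lambda(b)(\xi a)=(\lambda(b)\xi)a$ for all $a\in A$.

Call a word $w$ *diagonal* if $\lambda(w)\mathcal E_p\subseteq\mathcal E_p$ for all $p$. The *core* $C\subseteq\mathcal B$ is the closed span of the diagonal words. It is a C\*-subalgebra containing $A$.

**Definition.** A nonempty family $\mathcal U$ of essential right ideals of $X$, closed under finite intersections, is *absorbing* if for every letter $w\in\mathcal B$ and every $U\in\mathcal U$ there is $V\in\mathcal U$ with $wV\subseteq U$.

The same property then holds for all words, because $w_1V_1\subseteq U$ and $w_2V_2\subseteq V_1$ give $w_1w_2V_2\subseteq U$.

**Proposition 1.** *Let $\mathcal U$ be absorbing. For $b\in\mathcal B$ and $U\in\mathcal U$, let $\|b\|_U$ be the least $M\ge0$ such that $\|\lambda(b)\xi\|\le M\|\xi\|$ for all $\xi\in U$. Put*
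$$\nu(b)=\inf_{U\in\mathcal U}\|b\|_U,\qquad N=\{b\in\mathcal B:\nu(b)=0\}.$$

*(a) $N$ is an ideal of $\mathcal B$, and $N\cap A=0$.*

*(b) If $I$ is any ideal of $\mathcal B$ with $I\cap A=0$, then $I\cap C\subseteq N$.*

*Proof.* (a) The function $\nu$ is the limit of a decreasing net of seminorms, each at most $\|\cdot\|$. So it is a continuous seminorm, and $N$ is a closed subspace. Clearly $\nu(b'b)\le\|b'\|\nu(b)$. If $w$ is a word and $wV\subseteq U$, then (4) gives $\|bw\|_V\le\|b\|_U\|w\|$. Hence $Nw\subseteq N$ for every word $w$, and $N$ is an ideal.

Suppose that $N\cap A$ contains a positive element $x$ of norm $1$. By functional calculus, $a=\min(2x,1)$ and $c=(x-\frac12)_+$ lie in $N\cap A$ and satisfy $ac=c\ne0$. Then $\lambda(a)$ fixes every element of the right ideal $cX$, which contains $c^2\ne0$. Every $U\in\mathcal U$ contains a nonzero element of $cX$. So $\nu(a)\ge1$, a contradiction.

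(b) The quotient map $\rho\colon\mathcal B\to\mathcal B/I$ is injective on $A$, hence isometric on each $\mathcal E_p$. Let $b=w_1+\dots+w_n$ be a sum of diagonal words. Choose $U\in\mathcal U$ with $w_iU\subseteq X$ for all $i$. For $\xi\in U\cap\mathcal E_p$, (4) gives $w_i\xi=\lambda(w_i)\xi\in\mathcal E_p$. Summing, we get $b\xi=\lambda(b)\xi\in\mathcal E_p$, so
$$\|\lambda(b)\xi\|=\|\rho(b\xi)\|\le\|\rho(b)\|\,\|\xi\|.$$
Thus $\nu(b)\le\|\rho(b)\|$. By continuity this holds for all $b\in C$, which proves (b). ∎

**Corollary 2.** *Let $\mathcal U$ be absorbing. Then $K:=N\cap C$ is the largest of the sets $I\cap C$, where $I$ ranges over the ideals of $\mathcal B$ with $I\cap A=0$. In particular, $K$ does not depend on $\mathcal U$. The algebra $A$ embeds in*
$$\mathcal O:=\mathcal B/\langle K\rangle,$$
*and every \*-homomorphism on $\mathcal O$ that is faithful on $A$ is faithful on the image of $C$.*

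*Proof.* The first claim restates Proposition 1. Since $\langle K\rangle\subseteq N$, the algebra $A$ embeds in $\mathcal O$. Given a \*-homomorphism on $\mathcal O$ that is faithful on $A$, let $I\subseteq\mathcal B$ be the preimage of its kernel. Then $I\cap A=0$, so $I\cap C\subseteq K$, and $K$ has image zero in $\mathcal O$. ∎

## 3. Sehnem's modules give an absorbing family

Let $G\supseteq P$ be a group. For finite $F\subseteq G$, let $X_F=\bigcup_p\mathcal E_pI_{p,F}$ be the set of homogeneous vectors in $\mathcal E_F$.

For $\xi\in\mathcal E_p$ and an ideal $I$ of $A$, we have $\xi\in\mathcal E_pI$ if and only if $\langle\xi,\xi\rangle\in I$. (If $\langle\xi,\xi\rangle\in I$, then $\xi=\lim\xi a_i$ for an approximate unit $(a_i)$ of $I$.) Also, $\langle\xi,\xi\rangle\in\ker\varphi_s$ if and only if $\xi\mathcal E_s=0$, because $\langle\xi\zeta,\xi\zeta'\rangle=\langle\zeta,\langle\xi,\xi\rangle\zeta'\rangle$. Hence $\xi\in\mathcal E_p$ lies in $X_F$ exactly when, for all $g\in F$ and $s\in P$,
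$$\xi\mathcal E_s\neq0\ \text{ and }\ ps\in gP\quad\Longrightarrow\quad p\in gP.\tag{5}$$

**Lemma 3.** *The sets $X_F$, for finite $F\subseteq G$, form an absorbing family.*

*Proof.* By (5), $X_\emptyset=X$ and $X_F\cap X_{F'}=X_{F\cup F'}$.

*Each $X_F$ is a right ideal.* Let $\xi\in X_F\cap\mathcal E_p$, $\zeta\in\mathcal E_r$ and $g\in F$. Suppose that $\xi\zeta\mathcal E_s\ne0$ and $prs\in gP$. Then $\xi\mathcal E_{rs}\ne0$, so $p\in gP$ by (5), and therefore $pr\in gP$. Thus $\xi\zeta\in X_F$.

*Each $X_F$ is essential.* It suffices to treat $F=\{g\}$. Let $R$ be a nonzero right ideal. If $R$ contains a nonzero vector with degree in $gP$, that vector satisfies the conclusion of (5). If it does not, the hypothesis of (5) never holds for $\xi\in R$, so $R\subseteq X_{\{g\}}$. In both cases $R\cap X_{\{g\}}\ne0$.

*Absorption.* Let $w$ be a letter of degree $h$, and put $F'=h^{-1}(F\cup\{e\})$. We show that $wX_{F'}\subseteq X_F$. For $\xi\in X_{F'}\cap\mathcal E_p$, condition (5) says that, for all $g\in F\cup\{e\}$ and $s\in P$,
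$$\xi\mathcal E_s\neq0\ \text{ and }\ hps\in gP\quad\Longrightarrow\quad hp\in gP.\tag{6}$$

If $hp\in P$, then $w\xi\in\mathcal E_{hp}$; when $w$ is an adjoint, this is (3). Since $(w\xi)\mathcal E_s\ne0$ implies $\xi\mathcal E_s\neq0$, (6) shows that $w\xi$ satisfies (5). So $w\xi\in X_F$.

If $hp\notin P$, then (6) with $g=e$ gives $\xi\mathcal E_s=0$ whenever $hps\in P$. For all other $s$, (1) gives $\lambda(w\xi)\mathcal E_s=0$. Thus $\lambda(w\xi)=0$, and (2) gives $w\xi=0\in X_F$. ∎

## 4. Proof of Theorem A

We include the standard construction of the gauge coaction for completeness. Write $u_g$ for the canonical unitaries in $C^*(G)$, and put $\Delta(u_g)=u_g\otimes u_g$. A *full coaction* on a C\*-algebra $Q$ is an injective nondegenerate \*-homomorphism $\delta\colon Q\to Q\otimes C^*(G)$ with $(\delta\otimes\mathrm{id})\delta=(\mathrm{id}\otimes\Delta)\delta$. Its fixed-point algebra is $\{x:\delta(x)=x\otimes1\}$.

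**Lemma 4.** *Let $L$ be an ideal of $\mathcal T$ generated by a subset of $\mathcal T_G$, with quotient map $\sigma\colon\mathcal T\to Q=\mathcal T/L$. There is a full coaction $\delta$ on $Q$ with $\delta(\sigma(w))=\sigma(w)\otimes u_h$ for every word $w$ of degree $h$. Its fixed-point algebra is $\sigma(\mathcal T_G)$.*

*Proof.* The representation $\xi\mapsto\sigma(t_p(\xi))\otimes u_p$ sends a word $w$ of degree $h$ to $\sigma(w)\otimes u_h$. It therefore sends $b\in\mathcal T_G$ to $\sigma(b)\otimes1$. So it vanishes on $L$ and defines $\delta$.

The trivial character $\chi$ of $G$ gives a left inverse $\mathrm{id}\otimes\chi$ of $\delta$. The coaction identity holds on words. Nondegeneracy follows from $\delta(\sigma(w))(x\otimes u_{h^{-1}g})=\sigma(w)x\otimes u_g$.

Let $\tau$ be the state of $C^*(G)$ with $\tau(u_g)=0$ for $g\ne e$. The contraction $(\mathrm{id}\otimes\tau)\delta$ fixes the images of words of degree $e$ and kills the images of all other words. Its range is therefore $\sigma(\mathcal T_G)$. It also fixes every fixed point of $\delta$, so the fixed-point algebra is $\sigma(\mathcal T_G)$. ∎

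**Proof of Theorem A.** By Lemma 3 an absorbing family exists, so Corollary 2 defines $K$ and $\mathcal O$. Neither depends on a choice of group. We claim that, for every group $G\supseteq P$,
$$\pi(\mathcal T_G)=C\qquad\text{and}\qquad\langle J_G\rangle=\pi^{-1}(\langle K\rangle).\tag{7}$$

By (1), words of degree $e$ are diagonal. By (1) and (2), a diagonal word of any other degree is zero in $\mathcal B$. This proves the first equality.

For $b\in\mathcal T_G$, the operator $\lambda(b)|_{\mathcal E_F}$ is a direct sum of adjointable operators on the modules $\mathcal E_pI_{p,F}$. Its norm is the supremum of their norms, which is $\|\pi(b)\|_{X_F}$. So $b\in J_G$ if and only if $\pi(b)$ lies in the ideal $N$ of the family $\{X_F\}$. Hence
$$\pi(J_G)=N\cap C=K.$$
If $w\in\mathcal T$ is a word with $\lambda(w)=0$, then $w^*w\in J_G$, so $w\in\langle J_G\rangle$. Thus $\ker\pi\subseteq\langle J_G\rangle$, and the second equality in (7) follows.

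Put $A\times_{\mathcal E}P=\mathcal O$, and let $j$ be the image of $t$. By (7), $\mathcal O=\mathcal T/\langle J_G\rangle$ for every $G\supseteq P$. This gives (C1) and (C2), and these two properties determine the pair up to canonical isomorphism.

Lemma 4 provides the coaction, and by (7) its fixed-point algebra is the image of $C$. By Corollary 2, $j_e$ is injective, and faithfulness on $j_e(A)$ implies faithfulness on the fixed-point algebra. The converse holds because $A\subseteq C$. This proves (C3). ∎

## 5. Two by-products

Section 2 needs only one absorbing family, and there is always a canonical one.

**Theorem B.** *For every product system over a left cancellative monoid, the family of all essential right ideals of $X$ is absorbing. Consequently, the algebra $\mathcal O$ of Corollary 2 is defined, it contains $A$, and every \*-homomorphism on $\mathcal O$ that is faithful on $A$ is faithful on the image of the core. If $P$ embeds in a group, then $\mathcal O=A\times_{\mathcal E}P$.*

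*Proof.* Let $w$ be a letter and $U$ an essential right ideal. It suffices to show that the right ideal $V=\{\xi\in X:w\xi\in U\}$ is essential. Let $R$ be a nonzero right ideal.

We first find a nonzero right ideal $R'\subseteq R$ with $wR'\subseteq X$. If $w\in X$, take $R'=R$. Otherwise $w=\eta^*$ with $\eta\in\mathcal E_q$. If the right ideal $R\cap\bigcup_{p\in qP}\mathcal E_p$ is nonzero, it serves as $R'$ by (3). If it is zero, then
$$\lambda(w\xi)\zeta=\lambda(\eta)^*(\xi\zeta)=0\qquad(\xi\in R,\ \zeta\in X),$$
because $\lambda(\eta)^*$ kills $\mathcal E_p$ for $p\notin qP$. In this case $wR=0$ by (2), and we take $R'=R$.

Now $wR'$ is a right ideal of $X$. If it is zero, then $R'\subseteq V$. If not, then $0\ne w\xi\in U$ for some $\xi\in R'$. Either way, $R\cap V\ne0$. The remaining statements follow from Corollary 2 and (7). ∎

**Theorem C.** *Suppose that $P$ embeds in a group. A representation $\psi$ is strongly covariant if and only if $\psi(b)=0$ whenever $b\in\mathcal T$ lies in the closed span of the diagonal words and $\lambda(b)$ vanishes on an essential right ideal of $X$.*

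*Proof.* Let $b$ be such an element. Computing $K$ with the family of Theorem B gives $\pi(b)\in K$. By (7), every strongly covariant representation kills $b$.

Conversely, suppose that $\psi$ kills all such elements, and fix $G\supseteq P$. Each map $b\mapsto\lambda(b)|_{\mathcal E_F}$ is a \*-homomorphism on $\mathcal T_G$. So $J_G$ is an ideal of $\mathcal T_G$, and it is spanned by its positive elements. Let $0\le b\in J_G$ and $\varepsilon>0$, and choose $F$ with $\|\lambda(b)|_{\mathcal E_F}\|\le\varepsilon$. Then $(b-\varepsilon)_+$ lies in $\mathcal T_G$, and its Fock operator vanishes on the essential right ideal $X_F$. Hence $\psi((b-\varepsilon)_+)=0$. Letting $\varepsilon\to0$ gives $\psi(b)=0$. ∎
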